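\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\cj}[2]{{}^{#1}\!#2}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Linking systems and $p$-solvable actions]{Stable elements for linking systems with a $p$-solvable action: an elementary proof}
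\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molinier proved that a finite group and its centric linking system have the same cohomology with coefficients twisted by a consistent $p$-solvable action. Under a further condition on essential subgroups, he identified this cohomology with the centric stable elements. We deduce both statements from three short lemmas on finite groups, which also show that the further condition always holds. We also prove by a transfer argument his reduction to the minimal subsystem of index prime to $p$.
\end{abstract}

\maketitle

\section{Introduction}

Broto, Levi and Oliver \cite{BLO2} introduced $p$-local finite groups as algebraic models for $p$-completed classifying spaces. Such an object $(S,\Fc,\Li)$ consists of a finite $p$-group, a saturated fusion system over it, and a linking system, which in this paper is always centric. A general reference is \cite{AKO}.

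By a theorem of Cartan and Eilenberg \cite[Theorem XII.10.1]{CE}, the cohomology of a finite group with $p$-local coefficients consists of the stable elements in the cohomology of a Sylow $p$-subgroup. The analogue for linking systems, $H^*(|\Li|,\F_p)\cong H^*(\Fc^c,\F_p)$, is \cite[Theorem 5.8]{BLO2}. Levi and Ragnarsson \cite{LR} observed that it can fail for twisted coefficients. Molinier extended it to nilpotent actions in \cite{Mo1}, and studied $p$-solvable actions in \cite{Mo2}. We give simpler proofs of the two theorems of \cite{Mo2} which go beyond constrained fusion systems. The first one is \cite[Theorem 4.3]{Mo2}.

\begin{thmA}[see Theorem \ref{coprime}]\label{A}
Let $(S,\Fc,\Li)$ be a $p$-local finite group and $M$ a $\Zp[\pi_1(|\Li|)]$-module. If restriction to $BS$ is an isomorphism $H^*(|O^{p'}(\Li)|,M)\cong H^*(O^{p'}(\Fc)^c,M)$, then it is also an isomorphism
\[H^*(|\Li|,M)\cong H^*(\Fc^c,M).\]
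\end{thmA}

The original proof uses a spectral sequence, a generation theorem for $\Fc$, and a comparison of two group actions on cochains. Here these are replaced by one transfer formula.

Our main concern is the theorem on $p$-solvable actions. Two actions, of $G$ and of $\pi_1(|\Li|)$, are called \emph{consistent} if they agree on the fundamental group of the centric transporter category $\T$ of $G$.

\begin{thmA}[see Theorem \ref{main}]\label{B}
Let $(S,\Fc,\Li)$ be the $p$-local finite group of a finite group $G$. Suppose that $G$ and $\pi_1(|\Li|)$ act consistently on a $\Zp$-module $M$, with the same $p$-solvable image in $\Aut(M)$. Then there are natural isomorphisms
\[H^*(|\Li|,M)\cong H^*(G,M)\cong H^*(\Fc^c,M).\]
\end{thmA}

This contains \cite[Theorem 5.2 and Corollary 5.5]{Mo2}. There it is also assumed that $\pi_1(|\T|)\to G$ is onto and, for the second isomorphism, that all $M$-essential subgroups are $p$-centric. Neither assumption is needed. We do not address the conjecture made in \cite{Mo2} for abstract $p$-local finite groups.

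The proof in \cite{Mo2} is an induction along a normal series of the $p$-solvable image. It uses subsystems of $p$-power index and of index prime to $p$ \cite{5a2}, the homotopy invariance of linking systems under a change of objects \cite{5a1}, and both the covering theory of transporter systems and the untwisted theorem from \cite{OV1}. It ends with Grodal's refinement of the stable elements theorem \cite[Corollary 10.4]{Gr}. Our proof of Theorem \ref{B} uses none of these results, and it never changes $G$ or $\Li$. The point is that the hypotheses force $O_{p'}(C_G(P))$ to act trivially on $M$ for \emph{every} $p$-subgroup $P$ of $G$ (Lemma \ref{cores}). This follows from Sylow's theorem, coprime action and the Hall--Higman lemma, and it seems to be new.

Once this is known, the non-centric subgroups can be discarded exactly as for trivial coefficients. That technique is due to Jackowski, McClure and Oliver \cite{JMO} and to Dwyer \cite{Dw1,Dw2}; it builds on Quillen's work \cite{Qu} and was developed further in \cite{Gr}. We prove the small part of it that we need, so that Theorem \ref{B} rests only on textbook facts.

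\textbf{Organization.} Section \ref{sec background} fixes notation and lists the facts we quote. Section \ref{sec coprime} proves Theorem \ref{A} and is not used afterwards. Section \ref{sec groups} contains the group theory, and Section \ref{sec psolvable} deduces Theorem \ref{B} from it.

\section{Background}\label{sec background}

\subsection{Finite groups}

Let $G$ be a finite group, and write $\cj gP=gPg^{-1}$. A $p$-subgroup $P$ is \emph{centric} (or $p$-centric) in $G$ if it contains every $p$-element of $C_G(P)$. Sylow $p$-subgroups are centric, and so are conjugates and $p$-overgroups of centric subgroups. If $P$ is centric, then $C_G(P)=Z(P)\times O_{p'}(C_G(P))$, so the second factor is the set of all $p'$-elements of $C_G(P)$. We use two classical facts.
\begin{enumerate}
\item[(G1)] (Coprime action, \cite[8.2.7]{KS}.) If a $p$-group $Q$ acts on a $p'$-group $O$, then $O=[O,Q]\,C_O(Q)$.
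\item[(G2)] (Hall--Higman, \cite[Theorem 6.3.3]{Go}.) If $B$ is $p$-solvable and $R$ is a Sylow $p$-subgroup of $O_{p',p}(B)$, then $C_B(R)\leq O_{p',p}(B)$. In particular $R$ is centric in $B$.
\end{enumerate}

\subsection{Linking systems and stable elements}

We write $\Bc(G)$ for the group $G$ viewed as a category with one object. A linking system $\Li$ comes with a projection $\pi\colon\Li\to\Fc$, functors $\delta_P\colon\Bc(P)\to\Li$ and inclusion morphisms $\iota_P\colon P\to S$. Put $\pi_\Li=\pi_1(|\Li|,S)$. A morphism $f\colon P\to Q$ forms a loop $\omega(f)\in\pi_\Li$ with $\iota_P$ and $\iota_Q$, and these loops generate $\pi_\Li$. Through $\omega$, a $\Zp[\pi_\Li]$-module $M$ becomes a local coefficient system on $|\Li|$.

For $f\in\Mor_\Li(P,S)$, the pair $(\pi(f),\omega(f)^{-1})$ induces $f^*\colon H^*(S,M)\to H^*(P,M)$. The module of \emph{$\Fc^c$-stable elements} is
\[H^*(\Fc^c,M)=\{x\in H^*(S,M)\mid f^*x=\Res_Px\text{ for all }f\colon P\to S\text{ in }\Li\}.\]
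By the axioms of a linking system, $f$ is a natural transformation from $\delta_P$ to $\delta_S\circ\pi(f)$. Hence $\delta_S^*$ maps $H^*(|\Li|,M)$ into $H^*(\Fc^c,M)$.

For $S\in\Syl_p(G)$, the \emph{centric transporter category} $\T$ has as objects the subgroups of $S$ which are centric in $G$, and $\Mor_\T(P,Q)=\{g\in G\mid \cj gP\leq Q\}$. We define $\pi_\T$ and $\omega$ for $\T$ as above. The linking system of $G$ has the same objects, and
\[\Mor_\Li(P,Q)=\Mor_\T(P,Q)/O_{p'}(C_G(P)).\]
Let $\lambda\colon\T\to\Li$ be the quotient functor, and let $\rho\colon\T\to\Bc(G)$ send a morphism $g$ to the element $g$.

\subsection{Equivariant cohomology of posets}

We identify a poset with its nerve; order-preserving maps $f\leq f'$ are then homotopic. For finite $G$-posets $Y\subseteq X$ and a $\Zp[G]$-module $M$, let $H^*_G(X,Y;M)$ be the twisted cohomology of the pair of Borel constructions $(X_{hG},Y_{hG})$. Equivalently, it is the hypercohomology of $G$ with coefficients in the simplicial cochains $C^*(X,Y;M)$. As in ordinary group cohomology, Shapiro's lemma holds and the transfer from a Sylow $p$-subgroup is onto. For $C\trianglelefteq G$ there are Serre spectral sequences
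\begin{align}
H^s(G/C,H^t_C(X,Y;M))&\Rightarrow H^{s+t}_G(X,Y;M),\label{ss1}\\
H^s_{G/C}(X,Y;H^t(C,M))&\Rightarrow H^{s+t}_G(X,Y;M),\label{ss2}
\end{align}
the second one when $C$ acts trivially on $X$.

Let $X^c$ be the poset of all centric subgroups of $G$. By Sylow's theorem, $\T$ is equivalent to the Grothendieck construction of the conjugation action of $G$ on $X^c$. The nerve of a Grothendieck construction is the corresponding homotopy colimit \cite[Theorem 1.2]{Th}, so
\begin{equation}\label{borel}
|\T|\simeq (X^c)_{hG}\quad\text{over }BG.
\end{equation}

\section{Subsystems of index prime to $p$}\label{sec coprime}

Let $(S,\Fc,\Li)$ be any $p$-local finite group. We recall how $O^{p'}(\Li)$ is constructed in \cite[Section 5]{5a2}. There are a finite $p'$-group $\Pi$ and a functor $\theta\colon\Li\to\Bc(\Pi)$ which sends inclusions to $1$ and maps $\Aut_\Li(S)$ onto $\Pi$. The category $O^{p'}(\Li)$ has the same objects as $\Li$, and its morphisms are those with $\theta(f)=1$.

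\begin{theorem}\label{coprime}
Let $M$ be a $\Zp[\pi_\Li]$-module. If restriction to $BS$ is an isomorphism $H^*(|O^{p'}(\Li)|,M)\cong H^*(O^{p'}(\Fc)^c,M)$, then $\delta_S^*\colon H^*(|\Li|,M)\to H^*(\Fc^c,M)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\widetilde\Li$ have as objects the pairs $(P,\gamma)$ with $P$ in $\Li$ and $\gamma\in\Pi$, and a morphism $(P,\gamma)\to(Q,\theta(f)\gamma)$ for each $f\in\Mor_\Li(P,Q)$. The projection $q\colon|\widetilde\Li|\to|\Li|$ is a covering with $|\Pi|$ sheets. Its transfer $\tr$, which sums a cochain over the lifts of a simplex, satisfies $\tr\circ q^*=|\Pi|$. So $q^*$ is injective.

Choose $a_\gamma\in\Aut_\Li(S)$ with $\theta(a_\gamma)=\gamma^{-1}$. Its restriction to $P$ is an isomorphism $(P,\gamma)\cong(\pi(a_\gamma)(P),1)$. Hence $\widetilde\Li$ is equivalent to its full subcategory on the objects $(P,1)$, which is $O^{p'}(\Li)$.

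Since $\Pi$ is a $p'$-group, $\theta\circ\delta_S$ is trivial, so $\delta_S$ has a lift $j_\gamma\colon\Bc(S)\to\widetilde\Li$ at each object $(S,\gamma)$. By hypothesis $j_1^*$ is injective, and its image contains $H^*(\Fc^c,M)$. In particular $\delta_S^*=j_1^*q^*$ is injective.

Let $x\in H^*(\Fc^c,M)$ and write $x=j_1^*y$. As $a_\gamma$ is a natural isomorphism from $j_\gamma$ to $j_1\circ\pi(a_\gamma)$, we have $j_\gamma^*y=a_\gamma^*x=x$. Therefore
\[\delta_S^*(\tr y)=\sum_{\gamma\in\Pi}j_\gamma^*y=|\Pi|\,x,\]
and $x$ lies in the image of $\delta_S^*$.
\end{proof}

\section{Centralizers and $p$-solvable quotients}\label{sec groups}

In this section $G$ is a finite group, $S\in\Syl_p(G)$, and $K$ is a normal subgroup of $G$ with the following properties.
\begin{enumerate}
\item[(H1)] $O_{p'}(C_G(P))\leq K$ for every centric subgroup $P$.
\item[(H2)] $G$ is generated by $K$ and the elements $g$ such that $S\cap\cj gS$ is centric.
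\item[(H3)] $G/K$ is $p$-solvable.
\end{enumerate}
The first lemma is a Frattini argument. It was suggested by Chermak's Frattini lemma for localities \cite{Ch}, but does not depend on it.

\begin{lemma}\label{frattini}
There is a normal subgroup $H\geq K$ of $G$ such that $H/K$ is a $p$-group and the Sylow $p$-subgroups of $H$ are centric in $G$.
\end{lemma}

\begin{proof}
Put $T=S\cap K$ and $N=N_G(T)\geq S$. Since $N_K(T)/T$ is a $p'$-group, $N$ is $p$-solvable by (H3). Put $O=O_{p'}(N)$ and $R=S\cap O_{p',p}(N)$, so that $OR\trianglelefteq N$. We have $T\leq R$, hence $C_G(R)\leq N$, and $R$ is centric in $G$ by (G2). It is enough to show that $G=KN_G(R)$, for then $H=KR$ is as required. By (H2), we need only show that $g\in KN_G(R)$ whenever $P=S\cap\cj gS$ is centric.

Both $PT$ and $P\,\cj gT$ are Sylow $p$-subgroups of $PK$, so some $k\in K$ conjugates $P\,\cj gT$ to $PT$. Put $n=kg$. Intersecting with $K$ gives $\cj nT=T$, that is, $n\in N$. Also $P\leq\cj nS$, because $P\,\cj gT\leq\cj gS$.

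In the same way, $PR$ and $P\,\cj nR$ are Sylow $p$-subgroups of $POR$. This group has the normal $p$-complement $O$, so some $o\in O$ conjugates $P\,\cj nR$ to $PR$. Intersecting with $OR$ gives $on\in N_G(R)$. Moreover $P$ and $\cj oP$ both lie in $PR$, so $[o,P]\leq O\cap PR=1$. Thus $o$ is a $p'$-element of $C_G(P)$, and $o\in K$ by (H1). Hence $g=(ok)^{-1}(on)\in KN_G(R)$.
\end{proof}

\begin{lemma}\label{cores}
For every $p$-subgroup $P$ of $G$, we have $O_{p'}(C_G(P))\leq K$.
\end{lemma}

\begin{proof}
We use downward induction on $|P|$, with $H$ as in Lemma \ref{frattini}. If $P\in\Syl_p(PH)$, then $P$ contains a Sylow $p$-subgroup of $H$. So $P$ is centric and (H1) applies.

Otherwise there is a $p$-subgroup $Q$ with $P<Q\leq N_{PH}(P)$, and $Q=PQ_0$ where $Q_0=Q\cap H$. The group $Q_0$ normalizes $O=O_{p'}(C_G(P))$, so $O=[O,Q_0]\,C_O(Q_0)$ by (G1). The first factor is a $p'$-subgroup of $H$, hence lies in $K$. The second is $O\cap C_G(Q)$, a normal $p'$-subgroup of $C_G(Q)$, and it lies in $K$ by induction.
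\end{proof}

\begin{lemma}\label{key}
If $P$ is a non-centric $p$-subgroup of $G$, then there is a subgroup $D$ with
\[P\leq D\trianglelefteq N_G(P),\qquad p\mid |D/P|,\qquad O^p(D)\leq C_K(P).\]
\end{lemma}

\begin{proof}
If $p$ divides $|PC_K(P)/P|$, take $D=PC_K(P)$. If not, then $C_K(P)$ is $p$-solvable, and by (H3) so is $B=PC_G(P)$. Take $D=O_{p',p}(B)$, which contains $P$ and is normal in $N_G(P)$. Since $C_G(P)\leq B$, the subgroup $P$ is not centric in $B$, so $P\notin\Syl_p(D)$ by (G2). Finally $O^p(D)=O_{p'}(B)$ commutes with the normal $p$-subgroup $P$ of $B$. It is therefore a normal $p'$-subgroup of $C_G(P)$, and it lies in $K$ by Lemma \ref{cores}.
\end{proof}

\section{Realizable fusion systems and $p$-solvable actions}\label{sec psolvable}

Let $G$ be a finite group, $(S,\Fc,\Li)$ its $p$-local finite group and $\T$ its centric transporter category. We begin with two known lemmas. The first is a case of \cite[Lemma 1.3]{BLO1}, and also appears in \cite{Mo2}.

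\begin{lemma}\label{TL}
For every $\Zp[\pi_\Li]$-module $M$, the map $\lambda^*\colon H^*(|\Li|,M)\to H^*(|\T|,M)$ is an isomorphism.
\end{lemma}

\begin{proof}
The two sides are $\Ext^*(\Zp,M)$, computed in covariant functors from $\Li$, respectively $\T$, to $\Zp$-modules. Composition with $\lambda$ is exact. It is fully faithful, because $\lambda$ is bijective on objects and onto on morphisms. It takes the representable functor $\Zp[\Mor_\Li(P,-)]$ to a direct summand of $\Zp[\Mor_\T(P,-)]$, by averaging over $O_{p'}(C_G(P))$. So it preserves projective resolutions, and hence $\Ext$.
\end{proof}

The second is a slight variant of \cite[6.3]{Dw1} (see also \cite[Proposition 5.5]{ADL}). We prove it by the transfer method of \cite{Dw2}.

\begin{lemma}\label{vanish}
Let $W$ be a finite group, $\widehat Y$ the poset of all its $p$-subgroups, $Y=\widehat Y\smallsetminus\{1\}$, and $A$ a $\Zp[W]$-module. Suppose that $E\trianglelefteq W$ has order divisible by $p$ and that $O^p(E)$ acts trivially on $A$. Then $H^*_W(\widehat Y,Y;A)=0$.
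\end{lemma}

\begin{proof}
We first show that $H^*_E(\widehat Y,Y;\F_p)=0$. As $\widehat Y$ is the cone on $Y$, the complex $C^*(\widehat Y,Y;\F_p)$ is, up to a shift, the augmented cochain complex of $Y$. Its elements are the functions on chains of $Y$, the empty chain included.

Fix $U\in\Syl_p(E)$, and let $Y'$ consist of the chains fixed by some $1\neq u\in U$. This is the union of the subcomplexes $Y^u$. Any intersection of them is $Y^V$ for some $1\neq V\leq U$, and is contractible via $Q\leq QV\geq V$. So $Y'$ is acyclic by Mayer--Vietoris, and the functions vanishing on $Y'$ form a quasi-isomorphic subcomplex of $C^*(\widehat Y,Y;\F_p)$. It is a bounded complex of free, hence injective, $\F_p[U]$-modules. Thus every class in $H^*_U(\widehat Y,Y;\F_p)$ is represented by an invariant cocycle of the form $\sum_{u\in U}uf$.

The transfer of this class to $E$ is represented by $\sum_{e\in E}ef$, whose value on a chain $\sigma$ is a multiple of the order of the stabilizer $E_\sigma$. The terms of $\sigma$ lie in some $\Sigma\in\Syl_p(W)$, so $E_\sigma$ contains the nontrivial $p$-group $Z(\Sigma)\cap E$. The transfer is therefore zero. It is also onto, so $H^*_E(\widehat Y,Y;\F_p)=0$.

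Put $C=O^p(E)\trianglelefteq W$. All composition factors of the $E$-module $\F_p[E/C]$ are trivial, so $H^*_C(\widehat Y,Y;\F_p)=0$ by Shapiro's lemma. The integral homology groups of $(\widehat Y_{hC},Y_{hC})$ are finitely generated, so they are finite of order prime to $p$. As $C$ acts trivially on $A$, universal coefficients give $H^*_C(\widehat Y,Y;A)=0$. Now apply \eqref{ss1}.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a $\Zp$-module with actions $\varphi\colon\pi_\Li\to\Aut(M)$ and $\overline\varphi\colon G\to\Aut(M)$ such that $\varphi\circ\lambda_*=\overline\varphi\circ\rho_*$ on $\pi_\T$. Suppose that $\im\varphi=\im\overline\varphi$ and that this group is $p$-solvable. Then the maps
\[H^*(|\Li|,M)\xrightarrow{\ \lambda^*\ }H^*(|\T|,M)\xleftarrow{\ \rho^*\ }H^*(G,M)\xrightarrow{\ \Res\ }H^*(\Fc^c,M)\]
are isomorphisms, and so is $\delta_S^*\colon H^*(|\Li|,M)\to H^*(\Fc^c,M)$.
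\end{theorem}

\begin{proof}
The map $\lambda^*$ is an isomorphism by Lemma \ref{TL}. The last assertion follows from the others, since $\lambda^*$ and $\rho^*$ commute with restriction to $BS$.

\smallskip
\underline{The subgroup $K=\ker\overline\varphi$ satisfies (H1)--(H3).}
For each morphism $g\colon P\to Q$ of $\T$ we have $\rho_*\omega(g)=g$, and so
\begin{equation}\label{consistent}
\overline\varphi(g)=\varphi(\omega(\lambda(g))).
\end{equation}
Applied to $g\in O_{p'}(C_G(P))$, this gives (H1) for centric subgroups of $S$, and hence for their conjugates. The elements \eqref{consistent} generate $\im\varphi=\im\overline\varphi$, and for each of them $S\cap\cj gS$ contains the centric subgroup $\cj gP$. This gives (H2), and (H3) is assumed. So Lemma \ref{key} applies. Note that $C_K(P)$ acts trivially on $H^*(P,M)$ for every $P$.

\smallskip
\underline{The map $\rho^*$ is an isomorphism.}
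The poset $X$ of all $p$-subgroups of $G$ has a least element, so it is contractible. By \eqref{borel}, we must show that $H^*_G(X,X^c;M)=0$. A chain of $X$ lies outside $X^c$ exactly when its least term is not centric. Filtering by the order of that term, we obtain a finite filtration of $C_*(X,X^c)$ whose quotients are direct sums of the complexes $C_*(X_{\geq P},X_{>P})$, with $P$ not centric. By Shapiro's lemma, it suffices to show that
\[H^*_{N_G(P)}(X_{\geq P},X_{>P};M)=0\]
for each such $P$.

The equivariant deformation $Q\mapsto N_Q(P)\leq Q$ retracts this pair onto the pair $(\widehat Y,Y)$ of Lemma \ref{vanish} for $W=N_G(P)/P$. Take $D$ as in Lemma \ref{key} and put $E=D/P$. Then $p$ divides $|E|$, and $O^p(E)$ acts trivially on $H^t(P,M)$. So $H^*_W(\widehat Y,Y;H^t(P,M))=0$ for all $t$, and \eqref{ss2} gives the required vanishing.

\smallskip
\underline{The map $\Res$ is an isomorphism.}
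Let $x\in H^*(\Fc^c,M)$, and write $gx\in H^*(\cj gS,M)$ for its conjugate by $g\in G$. By the Cartan--Eilenberg theorem, it suffices to show that for every $p$-subgroup $P$ of $G$ the class
\[x_P=\Res_P(gx),\qquad\text{where }P\leq\cj gS,\]
does not depend on $g$. By \eqref{consistent}, for centric $P$ this is just the $\Fc^c$-stability of $x$. We argue by downward induction on $|P|$. The classes $x_Q$ which are already well defined are compatible with restriction and conjugation.

Let $P$ be non-centric, take $D$ as in Lemma \ref{key}, and fix $R\in\Syl_p(D)$. Then $R>P$. Suppose that $P\leq\cj gS$. The group $Q=N_G(P)\cap\cj gS$ is larger than $P$, and it lies in some $U\in\Syl_p(N_G(P))$. Since $U\cap D\in\Syl_p(D)$ and $D=O^p(D)R$, we have $U\cap D=\cj cR$ for some $c\in O^p(D)\leq C_K(P)$. Hence
\[\Res_P(gx)=\Res_Px_Q=\Res_Px_U=\Res_Px_{U\cap D}=c\cdot\Res_Px_R=\Res_Px_R,\]
which does not depend on $g$.
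\end{proof}

\begin{remark}
The $M$-essential subgroups $P$ of \cite{Mo2} satisfy, by definition,
\[Z(P)\cap K\in\Syl_p(C_K(P))\quad\text{and}\quad O_p\bigl(N_G(P)/PC_K(P)\bigr)=1.\]
Under the hypotheses of Theorem \ref{main} they are always centric. Indeed, if $P$ is not centric and satisfies the first condition, then the group $D$ of Lemma \ref{key} maps onto a nontrivial normal $p$-subgroup of $N_G(P)/PC_K(P)$.
\end{remark}

\begin{remark}
The equality $\im\varphi=\im\overline\varphi$ cannot be dropped. For $p=2$ and $G$ the symmetric group on three letters, $\Li=\T=\Bc(S)$. The two actions on $M=\F_2[G]$ are consistent and solvable, but $H^0(|\Li|,M)$ has dimension $3$ and $H^0(G,M)$ has dimension $1$.
\end{remark}

\end{document}
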